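\documentclass{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[margin=1.4in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\vol}{vol}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title[The spectral Bernstein problem]{The spectral Bernstein problem for entire minimal graphs of higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Laplacian of an entire minimal graph of codimension one is known to have spectrum $[0,\infty)$. We show that this spectral form of Bernstein's theorem fails in codimension two, in every dimension $m\geq4$. For even $m$ we construct area-minimising entire graphs with a complete system of $L^2$-eigenfunctions. Their spectrum can be discrete, can have infinitely many gaps in its essential part, or can be the whole half-line, densely filled with embedded eigenvalues. The graphs are those of entire holomorphic functions, and the main tool is a finite sum of exponentials which acts on the Laplacian like a Dirichlet condition. In dimension two the spectrum is shown to be $[0,\infty)$ in every codimension, but it is purely singular continuous for the graph of a generic entire function.
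\end{abstract}

\maketitle

\section{Introduction}

The classical theorem of Bernstein says that a function on $\R^2$ whose graph is a minimal surface must be affine. This remains true on $\R^m$ for $m\leq7$ and is false for $m\geq8$ \cite{Simons,BDG}. Freitas and Salavessa \cite{FS} studied a spectral version of the problem, in which one asks whether the Laplacian of a minimal graph has the same spectrum as that of flat space. For hypersurfaces this was settled by Lima, Mari, Montenegro and Vieira \cite[Theorem~1]{LMMV}. They proved that a properly immersed minimal submanifold $M$ of Euclidean space, of dimension $m$, has spectrum $[0,\infty)$ whenever
\begin{equation}\label{density}
\liminf_{r\to\infty}\frac{\log\left(r^{-m}\vol(M\cap B(0,r))\right)}{\log r}=0.
\end{equation}
An entire minimal graph of codimension one is an area-minimising boundary, so its volume in $B(0,r)$ is $O(r^m)$ and \eqref{density} holds. Spectral Bernstein theorems under other extrinsic hypotheses have recently been obtained by Dong, Lin and Zhang \cite{DLZ}. In higher codimension a minimal graph obeys no a priori volume bound, and it is this case that we study here.

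By an entire minimal graph of dimension $m\geq2$ and codimension $p\geq1$ we mean the graph of a smooth map $\R^m\to\R^p$ which has zero mean curvature in $\R^{m+p}$. It is a complete Riemannian manifold, so its Laplacian $-\Delta$ is essentially self-adjoint on $C_c^\infty$ \cite{Chernoff}. The spectrum of the graph is the spectrum of the closure of this operator.

\begin{mydef}
The pair $(m,p)$ has the spectral Bernstein property if every entire minimal graph of dimension $m$ and codimension $p$ has spectrum $[0,\infty)$.
\end{mydef}

Our examples are the graphs
$$\Gamma_f:=\{(z,f(z))~|~z\in\C^n\}\subset\C^{n+1}$$
of entire holomorphic functions $f:\C^n\to\C$, for which $(m,p)=(2n,2)$. Being complex submanifolds, they are area-minimising \cite[5.4.19]{Federer}. Put
$$|\partial f|^2:=\sum_{i=1}^n\left|\frac{\partial f}{\partial z_i}\right|^2,\qquad\rho_f:=1+|\partial f|^2,$$
and let $dz$ and $\nabla$ be the Lebesgue measure and the Euclidean gradient on $\C^n=\R^{2n}$. Where $\partial f\neq0$, the induced metric has the eigenvalue $1$ on the tangent space to the level set of $f$, and the eigenvalue $\rho_f$ on the real two-plane orthogonal to it. Hence the Laplacian of $\Gamma_f$, which we denote by $H_f$, is described by the norm and the quadratic form
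\begin{equation}\label{forms}
\|u\|_f^2=\int\rho_f|u|^2\,dz,\qquad q_f[u]=\int\left(|\nabla u|^2+|\partial f|^2|\nabla^fu|^2\right)dz,
\end{equation}
where $\nabla^fu$ is the component of $\nabla u$ tangent to the level set. If $Df$ is the real Jacobian matrix of $f$, then the integrand of $q_f$ is $A_f\nabla u\cdot\nabla\overline u$, with
\begin{equation}\label{matrix}
A_f:=\rho_fI-(Df)^{T}Df,\qquad I\leq A_f\leq\rho_fI.
\end{equation}

Let $\beta_1<\beta_2<\dots$ be the distinct Dirichlet eigenvalues of the unit ball of $\R^{2n}$. Our first main result shows that for $n\geq2$ neither the spectrum of flat space nor its spectral type need survive on $\Gamma_f$.

\begin{thm}\label{main}
Let $n\geq2$. Let $E$ be either $[0,\infty)$ or a closed, possibly empty, subset of $\R$ contained in $(0,\infty)$. Then there is an entire function $f$ on $\C^n$ such that $H_f$ has an orthonormal basis of eigenfunctions and
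\begin{equation}\label{ess}
\sigma_{ess}(H_f)=\bigcup_{l\geq1}\frac{\beta_l}{\beta_1}E.
\end{equation}
For each $E$, such functions are dense among entire functions in the topology of locally uniform convergence.
\end{thm}

\begin{remark}
The choice $E=\emptyset$ gives an area-minimising entire graph with discrete spectrum. Its lowest eigenvalue is positive, because its volume is infinite. The choice $E=\{\beta_1\}$ gives an essential spectrum with infinitely many gaps. For $E=[0,\infty)$ the spectrum is that of flat space as a set, but it is pure point, and the eigenvalues are dense in it.
\end{remark}

We prove Theorem~\ref{main} in five steps, which occupy Sections~\ref{sec2} to~\ref{sec6}. The starting point is that the terms containing $|\partial f|^2$ in \eqref{forms} are integrals over the level sets of $f$. We add to $f$ a function which forces all these level sets, simultaneously, to have a large lowest frequency outside a given domain. The added function then acts as a barrier, and we use infinitely many barriers to isolate a sequence of almost flat cavities. In Section~\ref{sec7} we show that two-dimensional graphs always have spectrum $[0,\infty)$. It follows that, for $m\neq3$, the spectral Bernstein property holds exactly when $p=1$ or $m=2$ (Corollary~\ref{classification}). We do not decide the case $m=3$, $p\geq2$. In Section~\ref{sec8} we prove that even in dimension two the spectrum can be purely singular continuous (Theorem~\ref{generic}).

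\begin{remark}
Questions about the spectra of complete minimal surfaces were raised by Yau \cite{Yau}. Discreteness of the spectrum is known for large classes of \emph{bounded} minimal immersions \cite{BJMo,BJMa}. For proper immersions into the whole space, the bottom of the essential spectrum is estimated from above in terms of volume growth in \cite{INS,BGP}, and it is asked in \cite{BGP} whether the bottom of the spectrum can be positive. Theorem~\ref{main} shows that it can be positive even within the much smaller class of area-minimising entire graphs.
\end{remark}

\section{Reduction to a fixed Hilbert space}\label{sec2}

The operators $H_f$ act in spaces which depend on $f$. In this section we transfer their resolvents to the single space $\HH:=L^2(\C^n,dz)$ and give two criteria for convergence. All our operators are real, so in estimates we take the functions on which they act to be real-valued.

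For a bounded open set $U\subset\C^n$ let $H_{f,U}$ be the operator in $L^2(U,\rho_fdz)$ defined by the form $q_f$ on $H^1_0(U)$. We also put $H_{f,\C^n}:=H_f$. In both cases define
$$R(f,U)h:=\rho_f^{1/2}u,\qquad u:=(H_{f,U}+1)^{-1}\left(\rho_f^{-1/2}h|_U\right),\qquad h\in\HH,$$
where $u$ is extended by zero outside $U$. Thus
\begin{equation}\label{weak}
\int\left(A_f\nabla u\cdot\nabla v+\rho_fuv\right)dz=\int\rho_f^{1/2}hv\,dz
\end{equation}
for all $v$ in the form domain, and the choice $v=u$ gives
\begin{equation}\label{energy}
\|u\|_{H^1(\C^n)}^2\leq q_f[u]+\|u\|_f^2\leq\|h\|^2.
\end{equation}
The operator $R(f,U)$ is self-adjoint, satisfies $0\leq R(f,U)\leq1$, is injective on $L^2(U)$ and vanishes on the orthogonal complement. It is compact if $U$ is bounded, and it is additive over two disjoint bounded open sets. Moreover, $R(f,\C^n)$ is unitarily equivalent to $(H_f+1)^{-1}$.

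\begin{lemma}\label{strong}
Let $f_k\to f$ locally uniformly, all these functions being entire. Let each $U_k$ be a bounded open set or $\C^n$, and suppose that every compact set lies in $U_k$ for large $k$. Then $R(f_k,U_k)\to R(f,\C^n)$ strongly.
\end{lemma}

\begin{proof}
Let $u\in C_c^\infty(\C^n)$. The vectors $h_k:=\rho_{f_k}^{1/2}(H_{f_k}+1)u$ converge in $\HH$ to $h:=\rho_f^{1/2}(H_f+1)u$. For large $k$,
$$R(f_k,U_k)h_k=\rho_{f_k}^{1/2}u\longrightarrow\rho_f^{1/2}u=R(f,\C^n)h.$$
The operators are contractions, and the vectors $h$ of this form are dense by essential self-adjointness. The assertion follows.
\end{proof}

\begin{lemma}\label{norm}
Let $\Omega$ be a bounded open set with smooth boundary, let $U_k$ be open subsets of a fixed ball, and let $g_k,g$ be entire. Assume that
\begin{enumerate}[(i)]
\item every compact subset of $\Omega$ lies in $U_k$ for large $k$;
\item $\partial g_k\to\partial g$ uniformly on $\Omega$;
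\item for every sequence $u_k\in H_0^1(U_k)$ with $q_{g_k}[u_k]+\|u_k\|_{g_k}^2\leq1$,
\begin{equation}\label{outside}
\int_{\C^n\setminus\Omega}\rho_{g_k}u_k^2\,dz\longrightarrow0.
\end{equation}
\end{enumerate}
Then $R(g_k,U_k)\to R(g,\Omega)$ in operator norm.
\end{lemma}

\begin{proof}
Otherwise, after passing to a subsequence, there are unit vectors $h_k$ converging weakly to some $h$ for which $\|(R(g_k,U_k)-R(g,\Omega))h_k\|$ is bounded away from zero. Write $R(g_k,U_k)h_k=\rho_{g_k}^{1/2}u_k$. By \eqref{energy} and Rellich's theorem we may assume that $u_k\to u$ weakly in $H^1(\C^n)$ and strongly in $\HH$. By (iii), $u$ vanishes almost everywhere outside $\Omega$. As the boundary is smooth, $u\in H_0^1(\Omega)$.

For $v\in C_c^\infty(\Omega)$, conditions (i) and (ii) and formula \eqref{matrix} allow us to pass to the limit in \eqref{weak}. This gives $\rho_g^{1/2}u=R(g,\Omega)h$. By (ii) and (iii), $\rho_{g_k}^{1/2}u_k\to\rho_g^{1/2}u$ in $\HH$. Also $R(g,\Omega)h_k\to R(g,\Omega)h$ by compactness, and we have a contradiction.
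\end{proof}

\begin{remark}
Condition (iii) is automatic in two situations. The first is $U_k=\Omega$. The second is when $g_k=g$ and the measure of $U_k\setminus\Omega$ tends to zero. Here the $u_k$ are bounded in $L^s$ for some $s>2$ by the Sobolev inequality, and \eqref{outside} follows from H\"older's inequality.
\end{remark}

\section{Preparation for the barrier construction}\label{sec3}

Two ingredients are needed for a barrier. The first is a Poincar\'e inequality. It is a standard consequence of integration by parts that a function with positive Laplacian and small gradient forces the lowest frequency of a manifold to be large. On our level sets no pointwise gradient bound will be available, and we show that a Lipschitz bound with a small additive error is enough. All paths below are piecewise smooth.

\begin{lemma}\label{poincare}
Let $\Sigma$ be a Riemannian manifold without boundary, not necessarily complete or connected, and let $c,\theta,\varepsilon>0$. Suppose that $\varphi\in C^\infty(\Sigma)$ satisfies $\Delta\varphi\geq2c$, and that
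$$|\varphi(x)-\varphi(y)|\leq\varepsilon+\theta\length(\gamma)$$
whenever $\gamma$ is a path in $\Sigma$ from $x$ to $y$. Then
$$\int_\Sigma v^2\leq\left(\frac{\theta^2}{c^2}+\frac{4\varepsilon}{c}\right)\int_\Sigma|\nabla v|^2,\qquad v\in C_c^\infty(\Sigma),$$
where gradients and integrals are those of $\Sigma$.
\end{lemma}

\begin{proof}
We may assume that $\Sigma$ is connected. The function
$$Z(x):=\inf_{y\in\Sigma}\left(\varphi(y)+\theta\dist_\Sigma(x,y)\right)$$
is $\theta$-Lipschitz and satisfies $0\leq\varphi-Z\leq\varepsilon$. Let $X$, $Y$ and $W$ be the $L^2$-norms of $v$, $\nabla v$ and $v\nabla\varphi$, respectively. First,
$$2cX^2\leq\int_\Sigma v^2\Delta\varphi=-2\int_\Sigma v\nabla v\cdot\nabla\varphi\leq2WY.$$
Next we write $\nabla\varphi=\nabla Z+\nabla(\varphi-Z)$ and integrate the second term by parts:
$$W^2=\int_\Sigma v^2\nabla\varphi\cdot\nabla Z-\int_\Sigma(\varphi-Z)\left(v^2\Delta\varphi+2v\nabla v\cdot\nabla\varphi\right)\leq\theta XW+2\varepsilon YW.$$
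Here the term containing $\Delta\varphi$ was dropped because of its sign. Therefore $W\leq\theta X+2\varepsilon Y$, and
$$cX^2\leq\theta XY+2\varepsilon Y^2\leq\frac c2X^2+\left(\frac{\theta^2}{2c}+2\varepsilon\right)Y^2.\qedhere$$
\end{proof}

The second ingredient is an entire function to all of whose level sets Lemma~\ref{poincare} applies with small $\theta$ and $\varepsilon$. We construct it around domains of the following type, which need not be connected.

\begin{mydef}
A non-empty open set $\Omega\subset\C^n$ is admissible if $\Omega=\{\varphi<1\}$, where $\varphi=|\Psi|^2$ for a proper holomorphic immersion $\Psi:\C^n\to\C^d$, and $1$ is a regular value of $\varphi$.
\end{mydef}

An admissible set is bounded and has smooth boundary, and its closure is $\{\varphi\leq1\}$. We write $\varphi_+:=\max\{\varphi,1\}$.

\begin{lemma}\label{labyrinth}
Let $\Omega=\{\varphi<1\}$ be admissible, let $g$ be entire, and let $T>1$, $\delta>0$. There is an entire function $\widetilde g$ with the following properties.
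\begin{enumerate}[(i)]
\item $|\widetilde g-g|+|\partial\widetilde g-\partial g|\leq\delta$ on $\overline\Omega$.
\item If $\gamma$ is a path in $\{\varphi\leq T\}$ from $x$ to $y$, and the set $\widetilde g(\gamma)$ has diameter less than $1$, then
\begin{equation}\label{coarse}
|\varphi_+(x)-\varphi_+(y)|\leq\delta\left(1+\length(\gamma)\right).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q:=33^{2d}$, and let $L$ and $M_0$ be the maxima of $\|D\Psi\|$ and $|g|$ on $\{\varphi\leq T\}$. Fix $a>0$ such that
$$16Qa\leq1,\qquad12Qa^2\leq\delta,\qquad8QLa\leq\delta.$$
In $\C^d$ consider the spheres
$$S_j:=\{|w|^2=1+4a^2j\},\qquad0\leq j\leq J,$$
where $J$ is a multiple of $Q$ with $1+4a^2J\geq T$. We call the closed region between $S_{(l-1)Q}$ and $S_{lQ}$ the $l$-th shell. Its radial thickness is at most $2Qa^2\leq a/8$.

We first place obstacles in the $l$-th shell. Take a maximal subset of $S_{lQ}$ whose points are at mutual distances at least $a/4$. Comparing volumes, we see that a ball of radius $4a$ contains at most $Q$ of these points. They can therefore be given colours $1,\dots,Q$, one after another, so that points of the same colour are at least $4a$ apart. Project the points of colour $i$ radially to $S_j$, where $j=(l-1)Q+i$, and call the resulting finite set $X_j$. Distinct points of $X_j$ are at least $3a$ apart. Put
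$$K_j:=\{w\in S_j~|~|w-\xi|\leq a\text{ for some }\xi\in X_j\}.$$
Every point of the shell lies within distance $a/8+a/4+a/8=a/2$ of one of these sets $X_j$. A path which joins the two boundary spheres inside the shell meets each of the intermediate spheres. Consequently, if such a path has length at most $a/2$, then it meets $K_j$ for some $j$ with $(l-1)Q<j\leq lQ$.

We now construct a function which takes very different values on different $K_j$. With $\langle w,\xi\rangle:=\sum_iw_i\overline{\xi_i}$, set
$$F_j(w):=\sum_{\xi\in X_j}\exp\left(2N_j\left(\langle w,\xi\rangle-|\xi|^2+a^2\right)\right),\qquad F:=\sum_{j=1}^JF_j.$$
The term corresponding to $\xi$ has modulus
$$\exp\left(N_j\left(|w|^2-|\xi|^2-|w-\xi|^2+2a^2\right)\right).$$
On the ball $B_j:=\{|w|^2\leq1+4a^2j-3a^2\}$ every term of $F_j$ has modulus at most $e^{-N_ja^2}$. At a point of $K_j$ one term has modulus at least $e^{N_ja^2}$, and every other term has modulus at most $e^{-2N_ja^2}$. Given $\tau\in(0,1)$, we can therefore choose $N_1,\dots,N_J$ successively so that
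$$|F_j|\leq2^{-j}\tau\ \text{ on }B_j,\qquad|F_j|\geq2M_j+2M_0+3\ \text{ on }K_j,$$
where $M_j$ is the maximum of $|F_1+\dots+F_{j-1}|$ on the ball bounded by $S_J$. If $i<j$, then $|F|\leq M_j+1$ on $K_i$, whereas $|F|\geq M_j+2M_0+2$ on $K_j$. Thus
\begin{equation}\label{jump}
|F(w)-F(w')|\geq2M_0+1,\qquad w\in K_j,\ w'\in K_i,\ i\neq j.
\end{equation}

Define $\widetilde g:=g+F\circ\Psi$. We have $|F|\leq\tau$ on $B_1$, which is a neighbourhood of the closed unit ball. By the Cauchy estimates, (i) holds if $\tau$ is small.

Let $\gamma$ be as in (ii). By \eqref{jump}, the path $\Psi\circ\gamma$ meets at most one of the sets $K_j$. Let $\nu$ be the number of shells for which the whole range of $|w|^2$ lies between $\varphi_+(x)$ and $\varphi_+(y)$. Each of these shells is crossed by a subarc of $\Psi\circ\gamma$ which, apart from its endpoints, lies in the interior of the shell. These subarcs do not overlap, and all but at most one of them are longer than $a/2$. Hence $(\nu-1)a/2\leq L\length(\gamma)$, and
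$$|\varphi_+(x)-\varphi_+(y)|\leq4Qa^2(\nu+2)\leq12Qa^2+8QLa\length(\gamma).$$
This proves \eqref{coarse}.
\end{proof}

\begin{remark}
Labyrinths of obstacles entered minimal surface theory with the work of Jorge and Xavier \cite{JX}. The idea of making a holomorphic function large on a labyrinth, so that paths in its level sets become long, is due to Globevnik \cite{Globevnik}, who used it to construct complete complex hypersurfaces in a ball. The distribution of the obstacles over nearby spheres by means of separated nets follows Alarc\'on, Globevnik and L\'opez \cite{AGL}. For our purpose it is essential that \eqref{coarse} holds with the same constants on all level sets.
\end{remark}

\section{Application of the barrier construction}\label{sec4}

We now combine the two ingredients and show that the function of Lemma~\ref{labyrinth} imposes, in the limit, a Dirichlet condition on $\partial\Omega$. The convergence is in norm, so the part of the graph lying over $U\setminus\Omega$ below contributes no low eigenvalues, however large its volume.

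\begin{prop}\label{barrier}
Let $n\geq2$, let $\Omega$ be admissible, let $U\supset\overline\Omega$ be bounded and open, and let $g$ be entire. Then there are entire functions $g_k$ such that $g_k\to g$ uniformly on $\Omega$ and
$$\|R(g_k,U)-R(g,\Omega)\|\longrightarrow0.$$
\end{prop}

\begin{proof}
Choose $T>\max_{\overline U}\varphi$, and let $g_k$ be given by Lemma~\ref{labyrinth} with $\delta=1/k$. We apply Lemma~\ref{norm} with $U_k=U$, and only condition (iii) needs to be checked. Let $u_k\in H_0^1(U)$ satisfy $q_{g_k}[u_k]+\|u_k\|_{g_k}^2\leq1$. It suffices to prove \eqref{outside} along any subsequence on which $u_k$ converges, weakly in $H_0^1(U)$ and strongly in $\HH$, to some $u$. We treat the two terms of $\rho_{g_k}=1+|\partial g_k|^2$ separately.

\textbf{The first term.} We claim that $u=0$ almost everywhere outside $\Omega$. Take a point of $\{1<\varphi<T\}$ at which $\nabla\varphi\neq0$. It is the centre of a closed cube $\mathcal Q\subset\{1<\varphi<T\}$ on which the derivative of $\varphi$ in the direction $e$ of one of the edges is at least some $\kappa>0$. Cut $\mathcal Q$ into slabs of equal thickness $\ell$ orthogonal to $e$, and let $I$ be a segment parallel to $e$ which crosses one slab.

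If $k$ is so large that $(1+\ell)/k<\kappa\ell$, then \eqref{coarse} fails for $I$. Hence $g_k(I)$ has diameter at least $1$, and $\int_I|\partial g_k|\geq1$. By the Cauchy--Schwarz inequality $\int_I\rho_{g_k}\geq1/\ell$. For almost every such segment $u_k$ belongs to $H^1(I)$, and so
$$\max_Iu_k^2\leq2\min_Iu_k^2+2\ell\int_I|\nabla u_k|^2\leq2\ell\int_I\left(\rho_{g_k}u_k^2+|\nabla u_k|^2\right).$$
Multiplying by $\ell$, integrating over the segments and summing over the slabs gives $\int_{\mathcal Q}u_k^2\,dz\leq2\ell^2$. Letting first $k\to\infty$ and then $\ell\to0$, we find that $u=0$ on $\mathcal Q$.

The function $\varphi$ is real-analytic and not constant, so its critical set and the set $\{\varphi=1\}$ have measure zero. This proves the claim. It follows that $u\in H_0^1(\Omega)$ and
\begin{equation}\label{first}
\int_{\C^n\setminus\Omega}u_k^2\,dz\longrightarrow0.
\end{equation}

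\textbf{The second term.} Let $\eta>0$ be small. Below, $C$ denotes constants independent of $k$ and $\eta$. Put $V:=\{1-\eta<\varphi<T\}$. By Sard's theorem, for almost every $\zeta\in\C$ the set $\Sigma_\zeta:=\{z\in V~|~g_k(z)=\zeta\}$ is empty or a closed complex submanifold of $V$ of real dimension $2n-2$. This dimension is positive because $n\geq2$.

Holomorphic functions are harmonic on the K\"ahler manifold $\Sigma_\zeta$. Therefore, if $(e_i)$ is a real orthonormal basis of its tangent space,
$$\Delta_{\Sigma_\zeta}\varphi=2\sum_{i=1}^{2n-2}|D\Psi\,e_i|^2\geq2c,$$
where $c>0$ is the minimum of $|D\Psi(z)e|^2$ over $\varphi(z)\leq T$ and $|e|=1$. Since $0\leq\varphi_+-\varphi\leq\eta$ on $V$, inequality \eqref{coarse} shows that Lemma~\ref{poincare} applies on $\Sigma_\zeta$ with $\theta=1/k$ and $\varepsilon=\eta+1/k$. We integrate the resulting inequality over $\zeta$. The coarea factor of $g_k:\R^{2n}\to\R^2$ is $|\partial g_k|^2$, so by \eqref{forms}
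\begin{equation}\label{coarea}
\int|\partial g_k|^2v^2\,dz\leq C\left(\eta+\frac1k\right)\int|\partial g_k|^2|\nabla^{g_k}v|^2\,dz\leq C\left(\eta+\frac1k\right)q_{g_k}[v]
\end{equation}
for all $v\in C_c^\infty(V)$. By continuity \eqref{coarea} holds for all $v\in H_0^1(V)$.

Let $\chi$ be a smooth function with $0\leq\chi\leq1$ and $|\nabla\chi|\leq C/\eta$, which vanishes on $\{\varphi\leq1-\eta/2\}$ and equals $1$ outside $\Omega$. Its gradient vanishes outside the layer $\Omega_\eta:=\{1-\eta<\varphi<1\}$, and on this layer $\rho_{g_k}\leq C$ by Lemma~\ref{labyrinth}(i). Taking $v=\chi u_k$ in \eqref{coarea} and using \eqref{matrix}, we obtain
$$\int_{\C^n\setminus\Omega}|\partial g_k|^2u_k^2\,dz\leq C\left(\eta+\frac1k\right)\left(1+\frac1{\eta^2}\int_{\Omega_\eta}u_k^2\,dz\right).$$
As $1$ is a regular value of $\varphi$, the layer lies within distance $C\eta$ of $\partial\Omega$. Since $u\in H_0^1(\Omega)$, the one-dimensional Poincar\'e inequality along the normals to $\partial\Omega$ gives $\int_{\Omega_\eta}u^2\,dz\leq C\eta^2$. Recalling that $u_k\to u$ in $\HH$, we conclude that
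$$\limsup_{k\to\infty}\int_{\C^n\setminus\Omega}|\partial g_k|^2u_k^2\,dz\leq C\eta.$$
Here $\eta$ is arbitrarily small. Together with \eqref{first} this proves \eqref{outside}.
\end{proof}

\section{Insertion of a single cavity}\label{sec5}

In this section we enlarge an admissible set so that, up to a small error, the only new spectrum is the Dirichlet spectrum of a flat ball of prescribed radius. We refer to this ball as a cavity.

\begin{prop}\label{cavity}
Let $n\geq2$, let $f$ be entire, and let $\Omega$ be admissible with $\overline\Omega\subset B(0,r/2)$. For all $s,\varepsilon>0$ there are an entire function $\widetilde f$, an admissible set $\widetilde\Omega\supset B(0,r/2)$ and an open ball $\mathcal C$ of radius $s$, disjoint from $B(0,r)$, such that
\begin{equation}\label{step}
\sup_\Omega|\widetilde f-f|<\varepsilon,\qquad\|R(\widetilde f,\widetilde\Omega)-R(f,\Omega)-R(0,\mathcal C)\|<\varepsilon.
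\end{equation}
\end{prop}

\begin{proof}
By Proposition~\ref{barrier} there is an entire function $g$ with
\begin{equation}\label{step1}
\sup_\Omega|g-f|<\frac\varepsilon5,\qquad\|R(g,B(0,r))-R(f,\Omega)\|<\frac\varepsilon5.
\end{equation}
For $b>5r+5s$ put $\mathbf b:=(b,0,\dots,0)$ and define
$$\Psi_b(z):=\left(\left(1-\frac{z_1}b\right)^2\frac zr,\ \left(\frac{z_1}b\right)^2\frac{z-\mathbf b}s,\ \frac z{b^2}\right)\in\C^{3n},\qquad\varphi_b:=|\Psi_b|^2.$$
The last block makes $\Psi_b$ a proper immersion. One of the numbers $|1-z_1/b|$ and $|z_1/b|$ is at least $1/2$, so $\varphi_b(z)\leq1$ implies $|z|\leq4r$ or $|z-\mathbf b|\leq4s$. Thus $\{\varphi_b<1\}$ is a disjoint union
$$\widetilde\Omega=U_b\cup(\mathbf b+V_b),\qquad U_b\subset B(0,4r),\quad V_b\subset B(0,4s).$$
As $b\to\infty$ we have
$$\varphi_b(z)\to\frac{|z|^2}{r^2},\qquad\varphi_b(\mathbf b+z)\to\frac{|z|^2}{s^2}$$
in $C^1$ on compact sets. Hence, for large $b$, the set $\widetilde\Omega$ is admissible and contains $B(0,r/2)$. Moreover, $U_b$ eventually contains each compact subset of $B(0,r)$, and the measure of $U_b\setminus B(0,r)$ tends to zero. The same holds for $V_b$ and $B(0,s)$. By Lemma~\ref{norm}, the remark after it, and the translation invariance of the flat Laplacian, we can fix $b$ so large that also
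\begin{equation}\label{step2}
\|R(g,U_b)-R(g,B(0,r))\|<\frac\varepsilon5,\qquad\|R(0,\mathbf b+V_b)-R(0,\mathcal C)\|<\frac\varepsilon5,
\end{equation}
where $\mathcal C:=B(\mathbf b,s)$.

By Runge's theorem there are polynomials $\pi_k$ in one variable which converge uniformly to $1$ on the disc $|z_1|\leq5r$ and to $0$ on the disjoint disc $|z_1-b|\leq5s$. The functions $\pi_k(z_1)g(z)$ converge uniformly, with their first derivatives, to $g$ on $U_b$ and to $0$ on $\mathbf b+V_b$. Applying Lemma~\ref{norm} to each of these two sets gives
$$\|R(\pi_kg,\widetilde\Omega)-R(g,U_b)-R(0,\mathbf b+V_b)\|\longrightarrow0.$$
In view of \eqref{step1} and \eqref{step2}, the function $\widetilde f:=\pi_kg$ satisfies \eqref{step} for large $k$.
\end{proof}

\section{Multiple cavities and embedded eigenvalues}\label{sec6}

Here we complete the proof of Theorem~\ref{main} by inserting infinitely many cavities. Each radius is chosen so that the new cavity is out of resonance with finitely many of the eigenvalues already present. The corresponding eigenfunctions then survive in the limit.

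\begin{remark}
For Euclidean domains, weakly coupled cavities were used by Hempel, Seco and Simon \cite{HSS} to prescribe the essential spectrum, and by Krej\v{c}i\v{r}\'{\i}k and Lotoreichik \cite{KL} to embed eigenvalues. Our induction is of the same kind, with Proposition~\ref{cavity} taking the place of narrow passages.
\end{remark}

Fix an entire function $f_0$, a ball $\Omega_0=B(0,r_0)$ and $\varepsilon>0$. The ball is admissible, with $\Psi(z)=z/r_0$. We shall find $f$ as in the theorem with $|f-f_0|\leq\varepsilon$ on $\Omega_0$, which also proves the density statement. Choose positive numbers $(t_j)_{j\geq1}$ whose set of finite subsequential limits is $E$, and a dense sequence $(h_l)_{l\geq0}$ in $\HH$. By a \emph{finite spectral projection} of a compact self-adjoint operator we mean its spectral projection for a finite set of non-zero eigenvalues.

Suppose that for some $j\geq0$ we have constructed an entire function $f_j$, an admissible set $\Omega_j$, cavities $\mathcal C_1,\dots,\mathcal C_j$, and finite spectral projections $P_j^{(i)}$, $0\leq i<j$, of
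$$R_j:=R(f_j,\Omega_j).$$
Since $R_j$ is compact and is injective on $L^2(\Omega_j)$, it has a finite spectral projection $P_j^{(j)}$ such that
\begin{equation}\label{capture}
\|P_j^{(j)}h_l-\mathbf 1_{\Omega_j}h_l\|\leq2^{-j},\qquad0\leq l\leq j.
\end{equation}
Let $\Lambda_j$ be the finite set of eigenvalues belonging to $P_j^{(0)},\dots,P_j^{(j)}$.

For a ball $\mathcal C$ of radius $s$, the spectrum of $R(0,\mathcal C)$ consists of $0$ and the numbers $(1+\beta_l/s^2)^{-1}$. It meets $\Lambda_j$ for only countably many $s$. Choose a radius $s_{j+1}$ outside this countable set with
\begin{equation}\label{radius}
\left|\beta_1s_{j+1}^{-2}-t_{j+1}\right|<2^{-j}.
\end{equation}
There is then $\gamma_j>0$ such that each point of $\Lambda_j$ is at distance more than $2\gamma_j$ from all other points of $\sigma(R_j)\cup\sigma(R(0,B(0,s_{j+1})))$. Put
$$\varepsilon_j:=\min\left\{2^{-j-1}\varepsilon,\ \frac{2^{-j-2}\gamma_j}{1+\#\Lambda_j}\right\}.$$
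Take $r\geq j$ so large that $B(0,r/2)$ contains $\overline{\Omega_j}$ and $\mathcal C_1,\dots,\mathcal C_j$. Proposition~\ref{cavity}, applied with $s_{j+1}$ and $\varepsilon_j$, provides $f_{j+1}$, $\Omega_{j+1}$ and $\mathcal C_{j+1}$ such that
\begin{equation}\label{recursion}
\sup_{\Omega_j}|f_{j+1}-f_j|<\varepsilon_j,\qquad R_{j+1}=R_j+R(0,\mathcal C_{j+1})+G_j,\qquad\|G_j\|<\varepsilon_j.
\end{equation}
The operator $G_j$ is compact, since the other three are.

The sum $R_j+R(0,\mathcal C_{j+1})$ is orthogonal, because $\mathcal C_{j+1}\cap\Omega_j=\emptyset$. By the choice of $s_{j+1}$, each $P_j^{(i)}$ is also a spectral projection of this sum. It is the sum of the Riesz projections for the circles of radius $\gamma_j$ about some of the points of $\Lambda_j$. For $0\leq i\leq j$ define $P_{j+1}^{(i)}$ as the sum of the Riesz projections of $R_{j+1}$ for the same circles. This is a finite spectral projection, as no circle surrounds $0$. On the circles the two resolvents have norms at most $1/\gamma_j$ and $2/\gamma_j$, so the resolvent identity gives
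\begin{equation}\label{move}
\|P_{j+1}^{(i)}-P_j^{(i)}\|\leq\frac{2\varepsilon_j}{\gamma_j}\,\#\Lambda_j\leq2^{-j-1}.
\end{equation}
This completes the inductive step.

The sets $\Omega_j$ increase and exhaust $\C^n$. By \eqref{recursion}, the $f_j$ converge locally uniformly to an entire function $f$ with $|f-f_0|\leq\varepsilon$ on $\Omega_0$. By Lemma~\ref{strong}, $R_j$ converges strongly to $R:=R(f,\C^n)$.

\textbf{Completeness of the eigenfunctions.} By \eqref{move}, the projections $P_j^{(i)}$ converge in norm, as $j\to\infty$, to an orthogonal projection $P^{(i)}$ with $\|P^{(i)}-P_i^{(i)}\|\leq2^{-i}$. This projection is compact, so it has finite rank. Passing to the limit in $R_jP_j^{(i)}=P_j^{(i)}R_j$ shows that it commutes with $R$. Its range is therefore spanned by eigenvectors of $R$. By \eqref{capture}, $P^{(i)}h_l\to h_l$ as $i\to\infty$, for every $l$. Thus the eigenvectors of $R$ span a dense subspace of $\HH$, and $H_f$ has an orthonormal basis of eigenfunctions.

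\textbf{The essential spectrum.} The cavities are pairwise disjoint, and summing \eqref{recursion} gives
$$R=\sum_{j\geq1}R(0,\mathcal C_j)+\Big(R_0+\sum_{j\geq0}G_j\Big).$$
The first sum is orthogonal and converges strongly. The operator in brackets is compact, because its series converges in norm. By Weyl's theorem, a number $\lambda\geq0$ lies in $\sigma_{ess}(H_f)$ if and only if every neighbourhood of $\lambda$ contains
$$\frac{\beta_l}{s_j^2}=\frac{\beta_l}{\beta_1}\,t_j',\qquad t_j':=\frac{\beta_1}{s_j^2},$$
for infinitely many pairs $(j,l)$. By \eqref{radius}, the set of finite subsequential limits of $(t_j')$ is $E$. Hence $\sigma_{ess}(H_f)$ contains the right-hand side of \eqref{ess}, which settles the case $E=[0,\infty)$. In the other case $0\notin E$, so $\inf_jt_j'>0$. Only finitely many $l$ then contribute to any bounded interval, and the reverse inclusion follows. The proof of Theorem~\ref{main} is complete.

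\section{The necessity of the restriction on the dimension}\label{sec7}

The hypothesis $n\geq2$ was used only to ensure that the level sets have positive dimension. We now show that it cannot be removed. No assumption on growth or curvature is needed, and the graph need not be holomorphic.

\begin{thm}\label{two}
Every two-dimensional entire minimal graph, of any codimension, has spectrum $[0,\infty)$.
\end{thm}

\begin{proof}
By a theorem of Osserman \cite[Theorem~5.1]{Osserman}, a non-singular linear change of the two independent variables gives global isothermal coordinates on such a graph. The coordinate functions of the ambient space are harmonic in these coordinates. The induced metric is therefore $|\Phi(z)|^2|dz|^2$, where $\Phi:\C\to\C^{2+p}$ is entire and nowhere zero.

We use the rescaling argument familiar from Bloch's theorem and Brody's lemma \cite{Brody}. For $r>0$ let $z_r$ maximise $(r-|z|)|\Phi(z)|$ on $|z|\leq r$. Put $d_r:=r-|z_r|$ and $M_r:=|\Phi(z_r)|$. Then $d_rM_r\geq r|\Phi(0)|\to\infty$, and $|\Phi|\leq2M_r$ on the disc $|z-z_r|\leq d_r/2$. In the coordinate $\zeta:=M_r(z-z_r)$ the metric is $|\Phi_r(\zeta)|^2|d\zeta|^2$, where
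$$\Phi_r(\zeta):=M_r^{-1}\Phi(z_r+\zeta/M_r).$$
We have $|\Phi_r(0)|=1$, and $|\Phi_r|\leq2$ for $|\zeta|\leq d_rM_r/2$. By the Cauchy estimates, $|\Phi_r|\to1$ locally uniformly as $r\to\infty$.

Given $\lambda\geq0$ and $\varepsilon>0$, choose $v\in C_c^\infty(\C)$ with $\|(\Delta+\lambda)v\|<\varepsilon\|v\|$ in the flat metric. The Laplace--Beltrami operator of the graph is $|\Phi_r|^{-2}\Delta_\zeta$. For large $r$ the function $v(\zeta)$ therefore satisfies the same inequality on the graph. By Weyl's criterion $\lambda$ lies in the spectrum.
\end{proof}

\begin{cor}\label{classification}
Let $m\geq2$, $m\neq3$ and $p\geq1$. The pair $(m,p)$ has the spectral Bernstein property if and only if $p=1$ or $m=2$. If $m\geq4$ and $p\geq2$, there is an entire minimal graph whose spectrum does not contain $0$.
\end{cor}

\begin{proof}
The case $p=1$ is the result of \cite{LMMV} quoted in the introduction, and the case $m=2$ is Theorem~\ref{two}. Let $n\geq2$ and let $f$ be given by Theorem~\ref{main} with $E=\emptyset$. Then $\lambda_1:=\min\sigma(H_f)>0$, which deals with $m=2n$. For $m=2n+1$ we take $\Gamma_f\times\R$. This is the graph of $(z,x)\mapsto f(z)$, and its spectrum is $[\lambda_1,\infty)$. Adding zero components to the map raises the codimension without changing the metric.
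\end{proof}

\begin{remark}
For $m=3$ the product construction gives no counterexample, by Theorem~\ref{two}. We do not know whether $(3,p)$ has the spectral Bernstein property for $p\geq2$.
\end{remark}

\section{Singular continuous spectrum in dimension two}\label{sec8}

Theorem~\ref{two} determines the spectrum only as a set. In this final section we show that the spectral type of a two-dimensional graph can be quite different from that of the plane. Throughout, $n=1$. Then $A_f=I$, so $q_f$ is the Euclidean Dirichlet integral.

\begin{thm}\label{generic}
For all $f$ in a dense $G_\delta$ subset of the Fr\'echet space of entire functions on $\C$, the spectrum of $H_f$ is $[0,\infty)$ and is purely singular continuous.
\end{thm}

The proof follows the category method of Simon \cite{Simon}. It requires two families of approximating functions, one without eigenvalues and one whose spectral measures are close to atomic ones. For the first we adapt an argument of Kato \cite{Kato}.

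\begin{lemma}\label{polynomial}
If $g$ is a polynomial in one variable, then $H_g$ has no eigenvalues.
\end{lemma}

\begin{proof}
Zero is not an eigenvalue, because the area is infinite. Let $u$ be a real eigenfunction with eigenvalue $\lambda>0$. In the coordinates $z=e^{t+i\vartheta}$,
$$u_{tt}+u_{\vartheta\vartheta}+Vu=0,\qquad V:=\lambda|z|^2\left(1+|g'(z)|^2\right),$$
and $u_t^2+u_\vartheta^2+Vu^2$ is integrable with respect to $dt\,d\vartheta$. As $t\to\infty$ we have $V\to\infty$ and $V_t/V\to2\max\{\deg g,1\}$, uniformly in $\vartheta$. Fix $t_0$ such that $V_t\geq V$ for $t\geq t_0$.

For $\alpha\geq0$ put $w:=e^{\alpha t}u$ and
$$\mathcal E_\alpha(t):=\int_0^{2\pi}\left(w_t^2-w_\vartheta^2+(\alpha^2+V)w^2\right)d\vartheta,\qquad y(t):=\int_0^{2\pi}u^2\,d\vartheta.$$
Since $w_{tt}+w_{\vartheta\vartheta}+(\alpha^2+V)w=2\alpha w_t$, direct calculation gives
\begin{equation}\label{kato}
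\mathcal E_\alpha'=\int_0^{2\pi}\left(4\alpha w_t^2+V_tw^2\right)d\vartheta,\qquad\mathcal E_\alpha=e^{2\alpha t}\left(\mathcal E_0+\alpha y'+2\alpha^2y\right).
\end{equation}
Thus every $\mathcal E_\alpha$ is non-decreasing on $[t_0,\infty)$. The function $\mathcal E_0$ is also integrable, so it tends to zero, and
\begin{equation}\label{tail}
-\mathcal E_0(t)\geq V_*(t)\int_t^\infty y(s)\,ds,\qquad t\geq t_0,
\end{equation}
where $V_*(t)$ is the infimum of $V$ over $|z|\geq e^t$.

Since $u$ is real-analytic and non-zero, $y(t_1)>0$ for some $t_1\geq t_0$. By \eqref{kato} we can fix $\alpha>0$ with $\mathcal E_\alpha(t_1)>0$. For all $t\geq t_1$ we then have
\begin{equation}\label{lower}
\alpha y'+2\alpha^2y>-\mathcal E_0\geq0.
\end{equation}
Hence $e^{2\alpha t}y$ increases, so $y(t)>0$ and $\int_t^\infty y\geq y(t)/(2\alpha)$. Inserting this in \eqref{tail} and \eqref{lower} gives
$$\alpha y'>\left(\frac{V_*}{2\alpha}-2\alpha^2\right)y.$$
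As $V_*\to\infty$, the positive function $y$ is eventually increasing. This contradicts the integrability of $Vu^2$.
\end{proof}

The second family is provided by a weak substitute for Proposition~\ref{barrier}.

\begin{lemma}\label{wall}
Let $g$ be entire, let $D:=\{|z|<r\}$, and put $g_k(z):=g(z)+k^{-2}(z/r)^k$. Then $R(g_k,\C)h\to R(g,D)h$ in $\HH$ for every $h\in L^2(D)$.
\end{lemma}

\begin{proof}
We have $\rho_{g_k}\to\rho_g$ uniformly on $D$, and $\rho_{g_k}\to\infty$ uniformly on compact subsets of $\C\setminus\overline D$. Write $R(g_k,\C)h=\rho_{g_k}^{1/2}u_k$. By \eqref{energy}, every subsequence has a further subsequence along which $u_k\to u$ weakly in $H^1(\C)$ and locally in $L^2$. The bound on $\|u_k\|_{g_k}$ forces $u=0$ outside $\overline D$, so $u\in H_0^1(D)$. Passing to the limit in \eqref{weak} for $v\in C_c^\infty(D)$ gives $\rho_g^{1/2}u=R(g,D)h$. Moreover,
$$\int|\nabla u_k|^2dz+\|u_k\|_{g_k}^2=\int_D\rho_{g_k}^{1/2}hu_k\,dz\longrightarrow\int_D\rho_g^{1/2}hu\,dz=\int|\nabla u|^2dz+\|u\|_g^2.$$
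By the weak lower semicontinuity of the Dirichlet integral, $\limsup\|u_k\|_{g_k}\leq\|u\|_g$. Since $\rho_{g_k}^{1/2}u_k\to\rho_g^{1/2}u$ in $L^2(D)$, the convergence holds in $\HH$. The limit does not depend on the subsequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}]
Choose compactly supported unit vectors $(h_l)_{l\geq1}$ whose span is dense in $\HH$. Let $\mu_{f,l}$ be the spectral measure of $R(f,\C)$ and $h_l$, a probability measure on $[0,1]$. By Lemma~\ref{strong} its moments depend continuously on $f$, so $f\mapsto\mu_{f,l}$ is weakly continuous.

For $j,l\geq1$ let $\mathcal A_{j,l}$ be the set of $f$ for which $\mu_{f,l}$ has no atom of mass at least $1/j$. The probability measures on $[0,1]$ which have such an atom form a weakly closed set, so $\mathcal A_{j,l}$ is open. It contains all polynomials by Lemma~\ref{polynomial}, so it is dense.

Let $\mathcal S_{j,l}$ be the set of $f$ such that $\mu_{f,l}(O)>1-1/j$ for some open set $O\subset\R$ of Lebesgue measure less than $1/j$. The mass of an open set is weakly lower semicontinuous, so $\mathcal S_{j,l}$ is open. To see that it is dense, take an entire function $g$ and any disc $D=\{|z|<r\}$ containing the support of $h_l$. The functions $g_k$ of Lemma~\ref{wall} converge to $g$ uniformly on $D$. Since $R(g,D)$ maps $L^2(D)$ into itself, that lemma gives by induction
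$$R(g_k,\C)^ih_l\to R(g,D)^ih_l,\qquad i=1,2,\dots.$$
Thus $\mu_{g_k,l}$ converges weakly to a spectral measure of the compact operator $R(g,D)$. This measure is carried by a countable set, which lies in an open set of Lebesgue measure less than $1/j$. Therefore $g_k\in\mathcal S_{j,l}$ for large $k$. As $r$ can be arbitrarily large, $\mathcal S_{j,l}$ is dense.

By Baire's theorem, $\bigcap_{j,l}(\mathcal A_{j,l}\cap\mathcal S_{j,l})$ is a dense $G_\delta$ set. For $f$ in this set every $\mu_{f,l}$ is singular and has no atoms. Hence $R(f,\C)$, and with it $H_f$, has purely singular continuous spectrum. Finally, $\sigma(H_f)=[0,\infty)$ by Theorem~\ref{two}.
\end{proof}

\begin{remark}
Lemma~\ref{wall} gives only strong convergence, which is not enough for the argument of Section~\ref{sec6}. We do not know whether a two-dimensional entire minimal graph can have an eigenvalue.
\end{remark}

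\end{document}
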